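\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{float}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainLemma}[theorem]{Main Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\sbfe}{\textsc{SBFE}}
\newcommand{\cs}{\textsc{Certificate Search}}

\title{Approximating the Optimal Evaluation of AND/OR Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We study Stochastic Boolean Function Evaluation (\sbfe), where a known function of independent random bits must be determined by testing bits at minimum expected cost. For read-once formulas, also called AND/OR trees or series-parallel systems, approximating the optimal adaptive policy is a long-standing open problem. The best published ratio is the trivial one, the number $n$ of variables. Depth-first and non-adaptive policies can both lose a nearly linear factor.

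Our main result is a deterministic polynomial-time $O(n^{0.591})$-approximation for read-once formulas of any depth, with arbitrary costs and probabilities. For unit costs the expected number of tests is $O(\sqrt{n\log n}\cdot\opt^{0.722})$, so the ratio is $O(\sqrt{n\log n})$. The policies never err.

We also consider monotone DNF formulas, whose terms may share variables. For formulas with $k$ terms we obtain an $O(\sqrt{k\log k})$-approximation, improving on bounds that are at least linear in $k$.

\setcounter{page}{0}
\thispagestyle{empty}
\newpage

\section{Introduction}\label{sec:intro}

A technician who wants to know whether a machine works seldom has to inspect all of its parts. One broken part in a series settles the matter, and so does one working part among redundant copies. The same choice of what to check next arises when a database evaluates a query with expensive predicates, or when a physician orders tests for a diagnosis. Such tasks are modeled by \emph{Stochastic Boolean Function Evaluation} (\sbfe), known in operations research as sequential testing~\cite{Unl04,DHK14}. We are given a Boolean function $f$ of $n$ independent random bits, and each bit can be revealed at a known cost. We must determine the value of $f$ while paying as little as possible in expectation.

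One of the oldest cases is that of \emph{read-once formulas}: trees of AND and OR gates in which each variable occurs once. An optimal policy is known for depth two~\cite{BU00,GHJM06}. For general depth, both exact optimization and approximation are stated as open in~\cite{HKLW22}, and the best published guarantee that we know of holds for every Boolean function: testing in order of increasing cost is an $n$-approximation~\cite{KKM05}. \textbf{We show that the factor $n$ can be improved by a polynomial factor for all read-once formulas.}

The difficulty is that good policies have little structure. A depth-first policy finishes one subformula before it touches the next, and the best such policy can cost $n^{1-o(1)}$ times the optimum even with unit costs~\cite{GHJM06}. The best fixed order of tests can lose $n^{1-\varepsilon}$ for any $\varepsilon>0$~\cite{HKLW22}. A good policy must therefore move between subformulas in response to what it sees, and it must be compared to an optimum that does the same.

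\subsubsection*{Contribution 1: A sublinear approximation for read-once formulas.}

We give an $O(n^{0.591})$-approximation for arbitrary costs, and an $O(\sqrt{n\log n})$-approximation for unit costs (Theorems~\ref{thm:ro} and~\ref{thm:unit}). We first reduce evaluation to a one-sided problem: given a budget $B$, find a proof that $f=1$ almost as often as the best policy that spends at most $B$.

To solve this problem we let every variable accumulate credit at a rate equal to its influence divided by the current probability that $f=0$. A variable is tested when its credit covers its cost. The credits form a lower bound on the cost of every adaptive policy, and our own cost is governed by the sum of the rates.

This works until $f$ becomes very likely to be true without having been proved true. At that point the rates can add up to $\Omega(n)$, as they do for an OR of $n$ fair bits. A policy that may err would simply stop, but ours cannot. Our key observation is that such a formula has many nearly disjoint ways of being true. If $\Pr[f=0]\le e^{-A}$, then some set of variables carrying an $O(\log n/A)$ fraction of the total cost contains a proof with high probability. While $\Pr[f=0]>e^{-A}$, the rates add up to $O(n^{1-\ln 2}A^{\ln 2})$. Balancing the two bounds gives the exponent $1/(1+\ln 2)=0.5906\ldots$

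\subsubsection*{Contribution 2: A square-root approximation for monotone DNF formulas.}

For monotone DNF formulas with $k$ terms, Allen et al.~\cite{AHKU17} obtain the ratio $\max\{2k,\frac{2}{p_{\min}}(1+\ln k)\}$, where $p_{\min}$ is the smallest probability with which any variable takes either value. The ratio $O(k\log n)$ follows from~\cite{DHK14}. We obtain $O(\sqrt{k\log k})$, with no dependence on the probabilities, the costs or $n$ (Theorem~\ref{thm:dnf}). The same two regimes appear here. A term that is likely to be true is worth testing on its own, and when no term is likely the sum of the rates is small.

We do not claim that these exponents are optimal. In particular, our methods do not decide whether read-once formulas admit a polylogarithmic approximation.

\subsection{Related work}

Sequential testing is surveyed in~\cite{Unl04,Unl25}. For read-once formulas, Happach et al.~\cite{HHL22} give an $8$-approximation to the best \emph{non-adaptive} policy. Charikar et al.~\cite{CFG02} compare a policy with the cheapest proof on each input, where the optimal ratio can be as large as $n$. Logarithmic ratios are known when the function is given by both a CNF and a DNF~\cite{KKM05,DHK14}, but for a read-once formula these can have exponential size.

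The closest work in technique is that of Blanc, Lange and Tan~\cite{BLT21}. They test the variable with the largest influence per unit cost, and analyze this rule through the inequality of O'Donnell, Saks, Schramm and Servedio~\cite{OSSS05}. Under the uniform distribution their ratio is the total influence divided by $\varepsilon^2$, for policies that err with probability $O(\varepsilon)$. Nadimpalli, Qiao and Rubinfeld~\cite{NQR25} study unknown costs, also with error, through cumulative investments guided by influences. These guarantees do not extend to error zero. Our accounting of credits follows the Adaptive Dual Greedy algorithm of Deshpande, Hellerstein and Kletenik~\cite{DHK14}.

Our bound on the influences of a read-once formula is a variant of the amplification bounds of Boppana~\cite{Bop89} and of Dubiner and Zwick~\cite{DZ97}, and uses their method of an inductive potential function. Their exponent $\log_2(\sqrt5-1)=0.3058\ldots$ is slightly better than our $1-\ln2=0.3068\ldots$. We use a potential that has the behavior we need near probability one and is easy to check by hand.

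Finally, our reduction runs a threshold problem in phases and charges the thresholds to the tail of the optimal cost. Chawla et al.~\cite{CGMT21} use this technique for Pandora's Box, and related doubling arguments are standard for latency objectives~\cite{INZ16}. Searching separately for proofs of $f=0$ and of $f=1$ is due to~\cite{KKM05,AHKU17}.

\section{Preliminaries}\label{sec:prelims}

We work with two problems, evaluation and a budgeted one-sided version of it.

\subsubsection*{Stochastic Boolean Function Evaluation}

An instance consists of a non-constant monotone function $f:\{0,1\}^n\to\{0,1\}$, costs $c_i>0$ and probabilities $p_i\in(0,1)$. We write $q_i=1-p_i$ and assume $n\ge2$. The hidden input $x$ has independent coordinates with $\Pr[x_i=1]=p_i$. Testing variable $i$ costs $c_i$ and reveals $x_i$. (Variables of cost zero can be tested at the outset.)

A \emph{state} $\sigma$ records the variables tested so far and their values, and $f_\sigma$ is the corresponding restriction of $f$. We write $i\notin\sigma$ if $i$ is untested. The state is a \emph{$b$-certificate} if $f_\sigma\equiv b$.

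\paragraph{Output.} The output is a \emph{policy}, that is, a deterministic decision tree, which ends in a certificate on every input. It runs in polynomial time if each next test can be computed in polynomial time. Conditioned on reaching a state $\sigma$ of a policy, the untested variables are independent and keep their original probabilities.

\paragraph{Objective.} We minimize the expected total cost of the tests, and $\opt$ denotes the minimum. Randomization does not lower this minimum.

\subsubsection*{Certificate Search}

Here we are also given a bit $b$ and a budget $B$. A \emph{budget-$B$ policy} may stop at any time and never spends more than $B$. Let $P_b(f,B)$ be the largest probability with which such a policy ends in a $b$-certificate.

\begin{definition}[$K$-search]
Let $K$ be a function of the budget. A \emph{$K$-search for $b$} is a procedure that, given an instance and a budget $B$, has expected cost at most $K(B)$ and ends in a $b$-certificate with probability at least $P_b(f,B)-1/10$.
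\end{definition}

\subsection{Formulas and Influences}

\paragraph{Read-once formulas.} These are rooted trees with AND and OR gates whose leaves are distinct variables. We may assume that every gate has two children. Negations can be pushed to the leaves and removed by exchanging $p_i$ with $q_i$. Every restriction simplifies to a constant or to a read-once formula.

\paragraph{Monotone DNF formulas.} These have the form $T_1\vee\dots\vee T_k$, where each term is an AND of variables. A state is a $1$-certificate when all variables of some term have tested $1$. It is a $0$-certificate when every term has a variable that has tested $0$.

\paragraph{Influences.} The influence of variable $i$ on a monotone function $f$ is
\[
\Inf_i(f)=p_iq_i\big(\Pr[f=1\mid x_i=1]-\Pr[f=1\mid x_i=0]\big).
\]
This is the probability that resampling $x_i$ changes $f$ from $1$ to $0$. For both classes, all influences that we use can be computed exactly in polynomial time.

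\paragraph{Duality.} The dual of $f$ is $x\mapsto1-f(1-x_1,\dots,1-x_n)$, taken with $p_i$ and $q_i$ exchanged. Duality swaps AND with OR and $0$-certificates with $1$-certificates, and it preserves influences.

\section{Roadmap of the Reductions and Implications}\label{sec:roadmap}

Throughout the paper we set
\[
\theta=\ln2=0.6931\ldots\qquad\text{and}\qquad\beta=1/\theta=1.4426\ldots
\]
All of our algorithms are deterministic and run in polynomial time.

\begin{theorem}[Read-once formulas]\label{thm:ro}
\sbfe{} for read-once formulas on $n$ variables can be approximated within
\[
O\big(n^{1/(1+\theta)}(\log n)^{\theta/(1+\theta)}\big)=O(n^{0.591}).
\]
\end{theorem}

\begin{theorem}[Unit costs]\label{thm:unit}
If all costs equal $1$, a read-once formula can be evaluated at expected cost $O(\sqrt{n\log n}\cdot\opt^{\beta/2})$, where $\beta/2<0.722$. In particular the ratio is $O(\sqrt{n\log n})$.
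\end{theorem}

\begin{theorem}[Monotone DNF]\label{thm:dnf}
\sbfe{} for monotone DNF formulas with $k\ge2$ terms can be approximated within $O(\sqrt{k\log k})$.
\end{theorem}

Each theorem follows by combining the reduction to \cs{} in Main Lemma~\ref{lem:phases} with a $K$-search for the class in question. Table~\ref{tab:summary} lists these searches.

\begin{table}[H]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Class} & \textbf{Search cost $K(B)$} & \textbf{Proved in}\\ \hline
Read-once & $O(n^{0.591})\cdot B$ & Main Lemma~\ref{lem:ro}\\
Read-once, unit costs & $O(\sqrt{n\log n})\cdot B^{\beta/2}$ & Main Lemma~\ref{lem:ro}\\
Monotone DNF, $b=1$ & $O(\sqrt{k\log k})\cdot B$ & Lemma~\ref{lem:dnf1}\\
Monotone DNF, $b=0$ & $O(\log k)\cdot B$ & Claim~\ref{cl:dnf0}\\ \hline
\end{tabular}
\caption{The search procedures used by the reduction.}
\label{tab:summary}
\end{table}

Connectivity between the terminals of a series-parallel network is a read-once function of its edges, and the dual of a monotone CNF is a monotone DNF. This gives the following.

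\begin{corollary}
Testing whether the terminals of a two-terminal series-parallel network with $m$ independently failing edges are connected has an $O(m^{0.591})$-approximation. \sbfe{} for monotone CNF formulas with $k\ge2$ clauses has an $O(\sqrt{k\log k})$-approximation.
\end{corollary}

\section{Connecting \sbfe{} and \cs}\label{sec:reduction}

We first show that it is enough to solve \cs. We then describe the tool with which we solve it.

\subsection{Reducing \sbfe{} to \cs}

Let $W=\sum_ic_i$ and $B_j=2^j\min_ic_i$, and let $J$ be the first index with $B_J\ge W$.

\begin{mainLemma}\label{lem:phases}
Let $K(B)=\kappa B^\gamma$, where $1/2\le\gamma\le1$ and $K(W)\ge W$. Suppose that every restriction of $f$ has a $K$-search for $0$ and a $K$-search for $1$. Then Algorithm~\ref{alg:phases} evaluates $f$ at expected cost at most $30\kappa\cdot\opt^\gamma$.
\end{mainLemma}

\begin{algorithm}[H]
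\KwIn{An instance of \sbfe, and $K$-searches for $0$ and for $1$.}
\For{$j=0,\dots,J-1$}{
Let $\sigma$ be the current state. If $\sigma$ is a certificate, stop.\\
Run both searches on $f_\sigma$ with budget $B_j$, each ignoring what the other has seen.
}
If $f$ is still undetermined, test all remaining variables. \tcp{phase $J$}
\caption{Reduction from \sbfe{} to \cs.}\label{alg:phases}
\end{algorithm}

\begin{proof}
Let $u_j$ be the probability that $f$ is undetermined when phase $j$ begins, and let $K_j=K(B_j)$. Conditioned on the state at its start, phase $j$ has expected cost at most $2K_j$. This includes phase $J$, since $K_J\ge K(W)\ge W$. The total expected cost is thus at most $2U$, where $U=\sum_{j=0}^Ju_jK_j$.

\paragraph{Progress in one phase.} Let $C^*$ be the random cost of an optimal policy. Suppose that phase $j<J$ begins in a state $\sigma$ that is not a certificate. Simulate the optimal policy, reading the values in $\sigma$ for free, and stop just before its own total cost would exceed $B_j$. This is a budget-$B_j$ policy for $f_\sigma$ that finds a certificate whenever $C^*\le B_j$. Hence
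\[
P_0(f_\sigma,B_j)+P_1(f_\sigma,B_j)\ge\Pr[C^*\le B_j\mid\sigma].
\]
The two searches succeed on disjoint sets of inputs, so both fail with conditional probability at most $\Pr[C^*>B_j\mid\sigma]+1/5$. Summing over $\sigma$ gives
\[
u_{j+1}\le\Pr[C^*>B_j]+u_j/5.
\]

\paragraph{Summing over the phases.} Since $K_{j+1}\le2K_j$, we get
\[
U\le K_0+2\sum_{j<J}K_j\Pr[C^*>B_j]+\tfrac25U.
\]
We have $K_0\le\kappa\,\opt^\gamma$, because at least one test is needed. By a geometric sum and Jensen's inequality,
\[
\sum_{j<J}K_j\Pr[C^*>B_j]\le\kappa\,\E\Big[\sum_{j:\,B_j<C^*}B_j^\gamma\Big]\le\frac{\kappa\,\E[(C^*)^\gamma]}{1-2^{-\gamma}}\le4\kappa\,\opt^\gamma.
\]
Therefore $\frac35U\le9\kappa\,\opt^\gamma$, and $2U\le30\kappa\,\opt^\gamma$.
\end{proof}

The number of phases is polynomial in the input length.

\subsection{Main Tool: The Credit Process}\label{subsec:tool}

\begin{definition}[Credit process]
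The process is specified by a horizon $\tau$, a set of \emph{good} states, and rates $r_i(\sigma)\ge0$ for every other state $\sigma$ and every $i\notin\sigma$. A clock runs from time $0$. Each variable starts with no credit, and while it is untested its credit grows at rate $r_i(\sigma)$, where $\sigma$ is the current state. When the credit of $i$ reaches $c_i$, variable $i$ is tested. Tests take no time, and ties are handled one at a time in order of index. The process may also make \emph{extra tests}, chosen deterministically from what it has seen. It halts when it reaches a good state, or at time $\tau$.
\end{definition}

The process is a policy with at most $n$ tests. Between two tests all credits grow linearly, so the next test is easy to compute from the rates.

\begin{lemma}\label{lem:credit}
Consider a credit process with horizon $\tau$.
\begin{enumerate}
\item If $\sum_{i\notin\sigma}r_i(\sigma)\le R$ in every state in which the clock runs, then on every input the tests other than the extra ones cost at most $\tau R$.
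\item Let $\pi$ be a budget-$B$ policy and $S$ an event. Suppose that every state $\sigma$ in which the clock runs satisfies
\begin{equation}\label{eq:cover}
\sum_{i\notin\sigma}\Pr[\pi\text{ tests }i\mid\sigma]\cdot r_i(\sigma)\ \ge\ \Pr[S\mid\sigma].
\end{equation}
Then the process reaches a good state with probability at least $\Pr[S]-B/\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tests in the first part are paid for by credit, and at most $\tau R$ credit is issued.

For the second part, fix $t<\tau$. Let $\sigma_t$ be the state after all tests made up to and including time $t$, and let $E_t$ be the event that the process has not halted by then. No variable ever holds more credit than its cost. Hence on every input $x$,
\[
B\ \ge\sum_{i:\ \pi\text{ tests }i}c_i\ \ge\int_0^\tau\ind{E_t}\sum_{i\notin\sigma_t}\ind{\pi\text{ tests }i}\,r_i(\sigma_t)\,dt.
\]
For fixed $t$ the process up to time $t$ is a decision tree, $\sigma_t$ is its leaf, and $E_t$ is a union of leaves. Conditioning on the leaf and applying~\eqref{eq:cover} shows that the integrand has expectation at least $\Pr[S\cap E_t]$. The event $F$ that no good state is reached is contained in every $E_t$. So $B\ge\tau\Pr[S\cap F]$, as required.
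\end{proof}

To verify~\eqref{eq:cover} we use a one-sided form of the inequality of~\cite{OSSS05}. Its proof is in Appendix~\ref{apn:reduction}.

\begin{lemma}\label{lem:osss}
Let $g$ be monotone and let $\pi$ be a policy. Let $S$ be an event that is determined by the final state of $\pi$ and on which $g=1$. Then
\[
\Pr[S]\cdot\Pr[g=0]\ \le\ \sum_i\Pr[\pi\text{ tests }i]\cdot\Inf_i(g).
\]
\end{lemma}

The lemma can also be applied conditionally on a state $\sigma$. Substituting the values of $\sigma$ into $\pi$ gives a policy on the untested variables, which we use with the function $g_\sigma$.

\section{Read-Once Formulas}\label{sec:ro}

In this section we prove the following lemma, where $n$ is any upper bound on the number of variables.

\begin{mainLemma}\label{lem:ro}
For each $b\in\{0,1\}$, read-once formulas have a polynomial-time $K$-search for $b$ with
\[
K(B)=O\big(n^{1/(1+\theta)}(\log n)^{\theta/(1+\theta)}\big)\cdot B.
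\]
For unit costs and $B\ge1$ they have one with $K(B)=O(\sqrt{n\log n})\cdot B^{\beta/2}$.
\end{mainLemma}

Theorems~\ref{thm:ro} and~\ref{thm:unit} follow from Main Lemma~\ref{lem:phases} with $\gamma=1$ and $\gamma=\beta/2$ respectively. We may take $\kappa\ge1$ in the first case and $\kappa\ge\sqrt n$ in the second, which ensures $K(W)\ge W$.

The proof uses two facts, one for each side of a threshold on $\Pr[f=0]$.

\subsection{Influences in a Read-Once Formula}

For $z\in(0,1)$ define
\[
h(z)=\bar z\,\big(\ln(1/\bar z)\big)^\theta,\qquad\text{where }\bar z=\min\{z,1-z\}.
\]

\begin{lemma}\label{lem:inf}
Every read-once formula $g$ satisfies $\sum_i\Inf_i(g)^\beta\le h(\Pr[g=1])^\beta$.
\end{lemma}

The proof is an induction on the formula and appears in Appendix~\ref{apn:ro}. We use it in the following form.

\begin{corollary}\label{cor:rates}
Let $A\ge1$, and let $g$ be a read-once formula on at most $n$ variables with $\Pr[g=0]>e^{-A}$. Then the numbers $r_i=\Inf_i(g)/\Pr[g=0]$ satisfy
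\[
\sum_ir_i^\beta\le2^\beta A\qquad\text{and}\qquad\sum_ir_i\le2n^{1-\theta}A^\theta.
\]
\end{corollary}

\begin{proof}
Let $\mu=\Pr[g=1]$. If $\mu\ge1/2$, then $h(\mu)/(1-\mu)=(\ln\frac1{1-\mu})^\theta\le A^\theta$. If $\mu<1/2$, then $h(\mu)\le\mu^{1-\theta}\le1$, so $h(\mu)/(1-\mu)\le2$. In both cases Lemma~\ref{lem:inf} gives $\|r\|_\beta\le2A^\theta$. This is the first bound, and the second follows by H\"older's inequality.
\end{proof}

\subsection{Sparsifying a Formula That Is Almost Surely True}

We next show that a formula with a tiny probability of being false can be proved true from a cheap set of variables. Some assumption is needed, as an AND of variables that are each almost surely true has no such set.

\begin{lemma}\label{lem:window}
Let $\lambda>0$, and let $M$ be a positive integer. Let $g$ be a read-once formula on at most $n$ variables such that $q_i\ge e^{-\lambda}$ for all $i$, and $\Pr[g=0]\le e^{-M\lambda}$. Then there is a set $H$ of variables such that
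\begin{enumerate}
\item $\sum_{i\in H}c_i\le\frac2M\sum_ic_i$, and
\item testing all of $H$ yields a $1$-certificate with probability at least $1-n^2e^{-\lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a node $v$, let $n_v$ be the number of leaves below it and let $a_v=-\ln\Pr[v=0]>0$. If $v$ has children $u$ and $w$, then $a_v=a_u+a_w$ when $v$ is an OR gate, and $a_v\le\min\{a_u,a_w\}$ when $v$ is an AND gate.

\paragraph{Laying the formula out on a line.} We assign a nonempty half-open interval $I_v$ to every node, from the root down. The root gets $[0,M\lambda)$. An AND gate passes its interval to both children. An OR gate cuts its interval into two consecutive parts, with lengths in the ratio $a_u:a_w$, and passes one part to each child. By induction, $|I_v|\le a_v$ for every $v$.

\paragraph{Choosing a window.} Cut $[0,M\lambda)$ into $M$ half-open \emph{windows} of length $\lambda$. A leaf $i$ has $|I_i|\le\ln(1/q_i)\le\lambda$, so its interval meets at most two windows. Hence there is a window $Y$ such that the set $H=\{i:I_i\cap Y\ne\emptyset\}$ satisfies the first property.

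\paragraph{Bounding the probability of failure.} Let $\varphi_v$ be the probability that $v$ evaluates to $0$ when all variables outside $H$ are replaced by $0$. Let $d_v\in\{0,1,2\}$ be the number of endpoints of $Y$ in the interior of $I_v$. We claim that
\begin{equation}\label{eq:window}
\varphi_v\le n_v^{d_v}\,e^{-|I_v\cap Y|}.
\end{equation}
We argue from the leaves up, distinguishing four cases.
\begin{enumerate}
\item \textbf{$d_v=0$.} If $I_v$ is disjoint from $Y$, the right side is $1$. Otherwise $I_v\subseteq Y$, so every leaf below $v$ is in $H$, and $\varphi_v=e^{-a_v}\le e^{-|I_v|}$.
\item \textbf{$d_v\ge1$ and $v$ is a leaf.} Then $v\in H$, and again $\varphi_v=e^{-a_v}\le e^{-|I_v|}$.
\item \textbf{$d_v\ge1$ and $v$ is an AND gate.} Both children have the interval $I_v$. We use $\varphi_v\le\varphi_u+\varphi_w$ and $n_u^{d_v}+n_w^{d_v}\le n_v^{d_v}$.
\item \textbf{$d_v\ge1$ and $v$ is an OR gate.} The children depend on disjoint variables, so $\varphi_v=\varphi_u\varphi_w$. Their intervals partition $I_v$, so the lengths of their intersections with $Y$ add up, and $d_u+d_w\le d_v$.
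\end{enumerate}
At the root,~\eqref{eq:window} gives $\varphi\le n^2e^{-\lambda}$. If $g$ is true when the variables outside $H$ are $0$, then by monotonicity the values in $H$ form a $1$-certificate.
\end{proof}

The proof finds $H$ in polynomial time.\footnote{The logarithms are needed only approximately. Suppose each of the two fractions at an OR gate is a positive rational that is at most $1+1/(2n)$ times its exact value. The errors along a path then multiply to less than $2$, so $|I_v|\le a_v$ still holds if $\Pr[g=0]\le e^{-2M\lambda}$. Doubling $A$ in Algorithm~\ref{alg:ro} changes only constants.}

\subsection{The Search Algorithm}

By duality it is enough to search for a $1$-certificate. Algorithm~\ref{alg:ro} has an integer parameter $M\ge1$, which we fix at the end.

\begin{algorithm}[H]
\KwIn{A read-once formula $f$, a budget $B$, and an integer $M$.}
Set $\lambda=\ln(40n^2)$, $A=M\lambda$ and $\tau=40B$.\\
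Obtain $g$ from $f$ by replacing every variable of cost more than $B$ with $0$.\\
Replace each $p_i$ by $\min\{p_i,1-\frac1{40n}\}$ in all computations below.\label{ln:cap}\\
Run the credit process with horizon $\tau$ and no extra tests. A state $\sigma$ is good if $\Pr[g_\sigma=0]\le e^{-A}$, and the rates are $r_i(\sigma)=\Inf_i(g_\sigma)/\Pr[g_\sigma=0]$.\label{ln:credit}\\
If it halts in a good state $\sigma$ with $g_\sigma\not\equiv1$, apply Lemma~\ref{lem:window} to $g_\sigma$ and test the set $H$.\label{ln:window}
\caption{\cs{} for read-once formulas.}\label{alg:ro}
\end{algorithm}

\begin{proof}[Proof of Main Lemma~\ref{lem:ro}]
Let $\pi$ be a budget-$B$ policy that attains $P_1(f,B)$, and let $S$ be the event that it ends in a $1$-certificate. It never tests a variable of cost more than $B$, so $g=1$ on $S$. Conversely, every $1$-certificate of $g$ is one of $f$, by monotonicity.

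\paragraph{Probability of success.} The probabilities set in line~\ref{ln:cap} define a product distribution within total variation distance $1/40$ of the true one. We first work under this distribution, so $\Pr[S]\ge P_1(f,B)-1/40$.

Lemma~\ref{lem:osss}, applied to $g_\sigma$, is exactly condition~\eqref{eq:cover} for our rates. By Lemma~\ref{lem:credit}, line~\ref{ln:credit} reaches a good state with probability at least $\Pr[S]-1/40$. In a good state either $g_\sigma\equiv1$, or Lemma~\ref{lem:window} applies, since $q_i\ge1/(40n)\ge e^{-\lambda}$. In the latter case line~\ref{ln:window} fails with probability at most $n^2e^{-\lambda}=1/40$. Returning to the true distribution loses another $1/40$. The algorithm therefore succeeds with probability at least $P_1(f,B)-1/10$.

The cost bounds below hold on every input, so the change of distribution does not affect them.

\paragraph{Cost with arbitrary $c_i$.} While the clock runs, either $g_\sigma\equiv0$ and all rates vanish, or Corollary~\ref{cor:rates} applies. By Lemma~\ref{lem:credit}, line~\ref{ln:credit} costs at most $2\tau n^{1-\theta}A^\theta$. The variables of $g$ cost at most $nB$ in total, so line~\ref{ln:window} costs at most $2nB/M$. The sum is at most
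\[
\Big(80\,n^{1-\theta}(M\lambda)^\theta+\frac{2n}M\Big)B.
\]
Take $M=\lceil(n/\lambda)^{\theta/(1+\theta)}\rceil$. As $\lambda=O(n)$, the ceiling changes $M$ by at most a constant factor. Both terms in the parentheses are then $O(n^{1/(1+\theta)}\lambda^{\theta/(1+\theta)})$.

\paragraph{Cost with unit $c_i$.} If $\lambda B^\beta\ge n$, we skip the algorithm and test every variable, at cost $n\le\sqrt{n\lambda B^\beta}$. Suppose now that $\lambda B^\beta<n$. Let $r_i(t)$ be the rate of variable $i$ at time $t$, taken to be zero once $i$ is tested or the process halts. A variable tested in line~\ref{ln:credit} has $\int_0^\tau r_i(t)\,dt=1$, and so $\int_0^\tau r_i(t)^\beta\,dt\ge\tau^{1-\beta}$ by Jensen's inequality. By Corollary~\ref{cor:rates}, the number of such variables is at most
\[
\tau^{\beta-1}\int_0^\tau\sum_ir_i(t)^\beta\,dt\ \le\ (2\tau)^\beta A\ =\ (80B)^\beta M\lambda.
\]
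Line~\ref{ln:window} tests at most $2n/M$ more. With $M=\lceil\sqrt{n/(\lambda B^\beta)}\,\rceil$ the total is $O(\sqrt{n\lambda B^\beta})$.

\paragraph{Running time.} The probabilities and influences of $g_\sigma$ are computed by passes over the tree. They are rationals of polynomial length, as is $e^{-A}=(40n^2)^{-M}$. From one test to the next, the credits change by an affine map whose coefficients have polynomial length, and there are at most $n$ tests. Finally, $M$ is only needed up to a constant factor.
\end{proof}

\section{Monotone DNF Formulas}\label{sec:dnf}

We now turn to $f=T_1\vee\dots\vee T_k$, where terms may overlap. Restriction does not increase the number of terms. We treat $k$ as an upper bound on this number and assume $k\ge8$. The two kinds of certificate are no longer symmetric, so we search for them in different ways.

\subsection{Searching for a True Term}

Computing the influences of $f$ would require counting its satisfying assignments. We use the influences of the individual terms instead.

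\begin{lemma}\label{lem:dnf1}
Monotone DNF formulas with at most $k$ terms have a polynomial-time $K$-search for $1$ with $K(B)=O(\sqrt{k\log k})\cdot B$.
\end{lemma}

\begin{proof}
Discard every term whose variables cost more than $B$ in total, since no budget-$B$ policy can prove it true. For the remaining terms let $m_j(\sigma)=\Pr[T_j=1\mid\sigma]$. Set $\rho=1/\lceil\sqrt{k\ln k}\,\rceil$, so that $1/k\le\rho\le1/5$.

\paragraph{The procedure.} We run the credit process with horizon $\tau=10B$. A state is good if some $m_j$ equals $1$. Whenever the state is not good and some term has $m_j\ge\rho$, we make an \emph{attempt}: we test the remaining variables of the first such term, as extra tests. The clock therefore runs only in states where every $m_j$ is below $\rho$. In these states we use the rates
\[
r_i(\sigma)=2q_i\sum_{j:\ i\in T_j}m_j(\sigma).
\]

\paragraph{Probability of success.} Let $\pi$ attain $P_1(f,B)$. Let $S_j$ be the event that $\pi$ tests all variables of $T_j$ and finds them true, and let $S=\bigcup_jS_j$, so that $\Pr[S]=P_1(f,B)$. An untested variable $i\in T_j$ has influence $q_im_j(\sigma)$ on the restriction of $T_j$. When the clock runs we have $1-m_j(\sigma)\ge1/2$, so Lemma~\ref{lem:osss} gives
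\[
\Pr[S_j\mid\sigma]\le2\sum_{i\in T_j,\ i\notin\sigma}\Pr[\pi\text{ tests }i\mid\sigma]\,q_i\,m_j(\sigma).
\]
Summing over $j$ gives~\eqref{eq:cover}. By Lemma~\ref{lem:credit} we succeed with probability at least $P_1(f,B)-1/10$.

\paragraph{Cost.} Each attempt costs at most $B$. Conditioned on the past, it ends the process with probability at least $\rho$. The attempts thus cost at most $B/\rho$ in expectation.

If $m_j>0$, the untested variables of $T_j$ satisfy $\sum q_i\le\sum\ln(1/p_i)=\ln(1/m_j)$. The function $z\ln(1/z)$ is increasing on $(0,\rho]$. Hence, whenever the clock runs,
\[
\sum_{i\notin\sigma}r_i(\sigma)\le2\sum_{j:\ m_j>0}m_j\ln(1/m_j)\le2k\rho\ln(1/\rho)\le2\sqrt{k\ln k}.
\]
By Lemma~\ref{lem:credit} the other tests cost at most $20B\sqrt{k\ln k}$.
\end{proof}

\subsection{Refuting All Terms}

Finding a $0$-certificate is a stochastic set cover problem, and the usual greedy rule solves it (compare~\cite{KKM05,DHK14}). We only add a stopping condition, because a cover may not exist. The proof is in Appendix~\ref{apn:dnf}.

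\begin{claim}\label{cl:dnf0}
Monotone DNF formulas with at most $k$ terms have a polynomial-time $K$-search for $0$ with $K(B)=10(1+\ln k)B$.
\end{claim}

Theorem~\ref{thm:dnf} follows from Lemma~\ref{lem:dnf1}, Claim~\ref{cl:dnf0}, and Main Lemma~\ref{lem:phases} with $\gamma=1$.

\begin{thebibliography}{CGMT21}

\bibitem[AHKU17]{AHKU17}
S.~R. Allen, L.~Hellerstein, D.~Kletenik, and T.~\"Unl\"uyurt.
Evaluation of monotone DNF formulas. \emph{Algorithmica}, 77, 2017. Preliminary version: arXiv:1310.3673.

\bibitem[BLT21]{BLT21}
G.~Blanc, J.~Lange, and L.-Y. Tan.
Query strategies for priced information, revisited. In \emph{SODA}, 2021. arXiv:2010.11381.

\bibitem[Bop89]{Bop89}
R.~B. Boppana.
Amplification of probabilistic Boolean formulas. \emph{Advances in Computing Research}, 5, 1989.

\bibitem[BU00]{BU00}
E.~Boros and T.~\"Unl\"uyurt.
Sequential testing of series-parallel systems of small depth. In \emph{Computing Tools for Modeling, Optimization and Simulation}, 2000.

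\bibitem[CFG$^+$02]{CFG02}
M.~Charikar, R.~Fagin, V.~Guruswami, J.~Kleinberg, P.~Raghavan, and A.~Sahai.
Query strategies for priced information. \emph{Journal of Computer and System Sciences}, 64, 2002.

\bibitem[CGMT21]{CGMT21}
S.~Chawla, E.~Gergatsouli, J.~McMahan, and C.~Tzamos.
Approximating Pandora's Box with correlations. arXiv preprint, 2021.

\bibitem[DHK14]{DHK14}
A.~Deshpande, L.~Hellerstein, and D.~Kletenik.
Approximation algorithms for stochastic Boolean function evaluation and stochastic submodular set cover. In \emph{SODA}, 2014. arXiv:1303.0726.

\bibitem[DZ97]{DZ97}
M.~Dubiner and U.~Zwick.
Amplification by read-once formulas. \emph{SIAM Journal on Computing}, 26, 1997.

\bibitem[GHJM06]{GHJM06}
R.~Greiner, R.~Hayward, M.~Jankowska, and M.~Molloy.
Finding optimal satisficing strategies for and-or trees. \emph{Artificial Intelligence}, 170, 2006.

\bibitem[HHL22]{HHL22}
F.~Happach, L.~Hellerstein, and T.~Lidbetter.
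A general framework for approximating min sum ordering problems. \emph{INFORMS Journal on Computing}, 34, 2022. arXiv:2004.05954.

\bibitem[HKLW22]{HKLW22}
L.~Hellerstein, D.~Kletenik, N.~Liu, and R.~T. Witter.
Adaptivity gaps for the stochastic Boolean function evaluation problem. In \emph{WAOA}, 2022. arXiv:2208.03810.

\bibitem[INZ16]{INZ16}
S.~Im, V.~Nagarajan, and R.~van der Zwaan.
Minimum latency submodular cover. \emph{ACM Transactions on Algorithms}, 13, 2016.

\bibitem[KKM05]{KKM05}
H.~Kaplan, E.~Kushilevitz, and Y.~Mansour.
Learning with attribute costs. In \emph{STOC}, 2005.

\bibitem[NQR25]{NQR25}
S.~Nadimpalli, M.~Qiao, and R.~Rubinfeld.
No price tags? No problem: Query strategies for unpriced information. arXiv:2511.06170, 2025.

\bibitem[OSSS05]{OSSS05}
R.~O'Donnell, M.~Saks, O.~Schramm, and R.~Servedio.
Every decision tree has an influential variable. In \emph{FOCS}, 2005.

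\bibitem[\"Unl04]{Unl04}
T.~\"Unl\"uyurt.
Sequential testing of complex systems: a review. \emph{Discrete Applied Mathematics}, 142, 2004.

\bibitem[\"Unl25]{Unl25}
T.~\"Unl\"uyurt.
Sequential testing problem: A follow-up review. arXiv:2511.15742, 2025.

\end{thebibliography}

\appendix

\section{Proofs from Section~\ref{sec:reduction}}\label{apn:reduction}

\begin{proof}[Proof of Lemma~\ref{lem:osss}]
This is the hybrid argument of~\cite{OSSS05}. Let $y$ be an independent copy of $x$, and let $i_1,\dots,i_L$ be the variables that $\pi$ tests on $x$. Let $z^t$ agree with $y$ on $i_1,\dots,i_t$ and with $x$ elsewhere, so that $z^0=x$.

Conditioned on the final state of $\pi$, the vector $z^L$ has the original product distribution. Since $S$ is determined by that state and $g(x)=1$ on $S$,
\[
\Pr[S]\Pr[g=0]=\E\big[\ind{S}\,(g(z^0)-g(z^L))\big]\le\E\Big[\sum_{t=1}^L\ind{g(z^{t-1})=1,\ g(z^t)=0}\Big].
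\]
Now condition on the first $t-1$ answers, which determine whether $L\ge t$ and, if so, the variable $i_t$. The vector $z^{t-1}$ has the original product distribution, and $z^t$ is obtained from it by resampling coordinate $i_t$. The $t$-th indicator therefore has conditional expectation $\Inf_{i_t}(g)$. The right side equals $\E[\sum_{t\le L}\Inf_{i_t}(g)]=\sum_i\Pr[\pi\text{ tests }i]\,\Inf_i(g)$.
\end{proof}

\section{Proofs from Section~\ref{sec:ro}}\label{apn:ro}

Write $\ell(z)=\ln(1/z)$, and define $Q(z)=h(z)/(z\,\ell(z)^\theta)$ for $z\in(0,1)$.

\begin{claim}\label{cl:mono}
The function $Q$ is nonincreasing on $(0,1)$.
\end{claim}

\begin{proof}
On $(0,1/2]$ it equals $1$. On $[1/2,1)$ we have
\[
\ln Q(z)=\ln(1-z)-\ln z+\theta\ln\ell(1-z)-\theta\ln\ell(z).
\]
Differentiating gives
\[
z(1-z)\,(\ln Q)'(z)=-1+\theta\Big(\frac{z}{\ell(1-z)}+\frac{1-z}{\ell(z)}\Big)=-1+\theta\big(\psi(1-z)+\psi(z)\big),
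\]
where $\psi(z)=(1-z)/\ell(z)=\int_0^1z^s\,ds$. The integral shows that $\psi$ is concave. Hence $\psi(1-z)+\psi(z)\le2\psi(1/2)=1/\ln2$, and the derivative is at most zero because $\theta=\ln2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inf}]
We use induction on the number of leaves.

\paragraph{A single variable.} We need $pq\le h(p)$. By symmetry assume $p\le1/2$. Then $\ell(p)\ge q$, so $h(p)\ge pq^\theta\ge pq$.

\paragraph{An AND gate.} Let $g=g_1\wedge g_2$, and let $\mu_1,\mu_2$ be the probabilities that $g_1,g_2$ are true. Set $\mu=\mu_1\mu_2$. A variable of $g_1$ has $\Inf_i(g)=\mu_2\Inf_i(g_1)$, and symmetrically for $g_2$. Using the induction hypothesis, $\beta\theta=1$, and Claim~\ref{cl:mono} with $\mu\le\mu_1,\mu_2$, we get
\begin{align*}
\sum_i\Inf_i(g)^\beta
&\le\big(\mu_2h(\mu_1)\big)^\beta+\big(\mu_1h(\mu_2)\big)^\beta\\
&=\mu^\beta\big(Q(\mu_1)^\beta\ell(\mu_1)+Q(\mu_2)^\beta\ell(\mu_2)\big)\\
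&\le\mu^\beta Q(\mu)^\beta\big(\ell(\mu_1)+\ell(\mu_2)\big)\\
&=\mu^\beta Q(\mu)^\beta\ell(\mu)\ =\ h(\mu)^\beta.
\end{align*}

\paragraph{An OR gate.} The dual formula has the same leaves and an AND gate at its root. It has the same influences, and $h(1-\mu)=h(\mu)$, so the previous case applies.
\end{proof}

\section{Proofs from Section~\ref{sec:dnf}}\label{apn:dnf}

\begin{proof}[Proof of Claim~\ref{cl:dnf0}]
Call a term \emph{alive} if none of its variables has tested $0$. In state $\sigma$, let $N$ be the number of alive terms, and let $N_i$ be the number of them that contain the untested variable $i$. While $N\ge1$ and some untested $i$ satisfies
\[
\frac{q_iN_i}{N}\ge\frac{c_i}{10B},
\]
we test such a variable. We succeed if $N$ reaches $0$.

\paragraph{Cost.} The left side is the expected fraction of the alive terms that the test removes. On every input these fractions sum to at most $1+\frac12+\dots+\frac1k\le1+\ln k$. The expected cost is therefore at most $10B(1+\ln k)$.

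\paragraph{Probability of success.} Let $\pi$ attain $P_0(f,B)$, and let $S$ be the event that it ends in a $0$-certificate. Suppose we stop in a state $\sigma$ with $N\ge1$. On $S$, every alive term contains a variable that $\pi$ tests and finds to be $0$, and this variable is untested in $\sigma$. Whether $\pi$ tests $i$ is independent of $x_i$. Hence
\[
\Pr[S\mid\sigma]\le\sum_{i\notin\sigma}\Pr[\pi\text{ tests }i\mid\sigma]\,\frac{q_iN_i}{N}\le\frac1{10B}\sum_{i\notin\sigma}\Pr[\pi\text{ tests }i\mid\sigma]\,c_i\le\frac1{10}.
\]
So the probability that $S$ occurs and we fail is at most $1/10$, and we succeed with probability at least $P_0(f,B)-1/10$.
\end{proof}

\end{document}
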